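# Grain boundaries between large amplitude stripes in a three-component reaction-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existence proofs for grain boundaries between stripes have relied on the stripes being close to the instability that creates them. In this paper we construct grain boundaries far from onset, in a singularly perturbed three-component reaction-diffusion system with up-down symmetry. The stripes have amplitude of order one and sharp transition layers. We obtain symmetric grain boundaries for every misorientation angle. We also obtain asymmetric ones, so that every oblique inclination, apart from a discrete set, occurs on one side of a grain boundary. All these solutions converge exponentially to rotations of a single stripe pattern, which lies on the zigzag boundary. They are spectrally stable within their symmetry class. The proof is variational and needs no explicit approximation of the core of the defect.

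**AMS subject classifications.** 35B25, 35B36, 35J50, 35K57, 49Q20.

## 1. Introduction

Stripes in an isotropic medium have no preferred direction. In large domains they form patches with different orientations, which meet along lines called grain boundaries. These are familiar from convection and from block copolymers, where they take chevron and omega shapes [20]. Mathematically, a grain boundary is a stationary solution that converges to two differently oriented stripe patterns as $x\to\pm\infty$.

Close to onset, such solutions can be found by centre manifold reduction. For the Swift–Hohenberg equation, Haragus and Scheel [7, 8] and Scheel and Wu [16] constructed symmetric grain boundaries of arbitrary angle. For Rayleigh–Bénard convection, see [6, 10]. Far from onset, the evidence comes from phase approximations [5] and from numerical continuation. Lloyd and Scheel [11] computed symmetric and asymmetric families, and showed that symmetric grain boundaries must select marginally zigzag stable stripes. We know of no existence proof for grain boundaries of finite angle between large amplitude stripes.

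We give such a proof for the gas-discharge model [17]

$$
\begin{aligned}
U_t&=\varepsilon^2\Delta U+U-U^3-(AV+BW+C),\\
\tau V_t&=\Delta V+U-V,\\
\theta W_t&=D^2\Delta W+U-W,
\end{aligned}\qquad (x,y)\in\mathbb R^2,
\tag{1.1}
$$

with $\varepsilon,\tau,\theta>0$. Its one-dimensional pulses and periodic patterns are studied in [4, 9]. Brown, Derks, van Heijster and Lloyd [3] traced the periodic patterns from a Turing instability to large amplitude, and proposed planar grain boundaries as a subject for further work. That is the problem treated here.

We minimise a renormalised energy on a cylinder, in the spirit of [1, 14]. The main difficulty is the far field. Stripes can be compressed slowly at almost no cost, so a bound on the energy does not imply convergence to a stripe. We show instead that the derivative of a minimiser in one fixed direction decays exponentially, at a rate that is uniform in the singular limit.

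Several ingredients come from earlier work. The lower bound for the sharp-interface energy and its equality case are due to Reggiani [15], who treats tori and boxes. We need a localised version and include its proof. The curvature estimate in Appendix A follows [18, 19]. Dividing one solution of the linearised equation by another goes back at least to [2], and cutting a one-dimensional profile at its zeros to [13].

The paper is organised as follows. Section 2 states the results. Section 3 introduces the energy and its singular limit, and Section 4 determines the far field of a minimiser. Theorems 1 and 2 are proved in Sections 5 and 6, and Section 7 is a discussion. Two technical arguments are placed in the appendices.

## 2. Stripes, grain boundaries and existence results

Put

$$
F(u)=\tfrac14(1-u^2)^2,\qquad q(\xi)=\tanh\frac{\xi}{\sqrt2},\qquad \sigma=\int_{\mathbb R}q'^2=\frac{2\sqrt2}{3},\qquad g(m)=\frac{\sinh m-m}{1+\cosh m}.
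$$

The function $g$ increases strictly from $0$ to $1$ on $[0,\infty)$.

**Assumption 1.** *In (1.1), $C=0$, $A,B\ge0$, $D\ge1$ and $A+BD>\sigma\varepsilon$.*

From now on $C$ and $c$ denote positive constants. Under Assumption 1 the equation

$$
A\,g(h_0)+BD\,g(h_0/D)=\sigma\varepsilon
\tag{2.1}
$$

has a unique root $h_0>0$. This is the preferred stripe width in the singular limit. Our small parameter is $\delta=\varepsilon/h_0$, the ratio of layer width to stripe width.

**Theorem 1.** *Let $H>0$, and let $I\subset(0,\pi/2)$ be a compact set on which $1/\cos\alpha$ is never an odd integer. There are $\delta_0,\gamma>0$ such that the following holds whenever Assumption 1 is satisfied, $h_0\le H$ and $\delta\le\delta_0$.*

*System (1.1) has a one-dimensional stationary solution $\mathbf U_s=(U_s,V_s,W_s)$ with $\mathbf U_s(n+h)=-\mathbf U_s(n)$. As $\delta\to0$ we have $h/h_0\to1$ and*

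$$
U_s(n)=q\big(\min(n,h-n)/\varepsilon\big)+o(1)\quad\text{uniformly on }[0,h].
$$

*Moreover,*

$$
\varepsilon^2\int_0^hU_s'^2=A\int_0^hV_s'^2+BD^2\int_0^hW_s'^2.
\tag{2.2}
$$

*For every $\alpha\in I$ there is a stationary solution $\mathbf U=(U,V,W)$ of (1.1) with $\mathbf U(x,y+h/\cos\alpha)=-\mathbf U(x,y)$ and*

$$
\mathbf U(x,y)=\mathbf U_s(x\sin\alpha_\pm+y\cos\alpha_\pm+n_\pm)+O\big(e^{-\gamma|x|/h_0}\big)\qquad\text{as }x\to\pm\infty,
$$

*for some phases $n_\pm$. Here $\alpha_-=\alpha$, and $\alpha_+\in(0,\pi)$ is as follows.*

*(a) (Symmetric grain boundaries.) If $\cos\alpha>1/3$, then $\alpha_+=\pi-\alpha$.*

*(b) (Asymmetric grain boundaries.) If $\cos\alpha<1/3$, then $\cos\alpha_+=N\cos\alpha$ for an odd integer $N$ with $|N|\ge3$.*

In case (a) the two families of stripes are mirror images and meet at the angle $2\alpha$, which ranges up to about $141^\circ$. So every misorientation occurs. In case (b), $|N|=3$ if $\cos\alpha>1/5$.

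The hypotheses cover both scalings of the coupling considered in [3].

- If $A=\varepsilon A_1$ and $B=\varepsilon B_1$ with $A_1+DB_1>\sigma$, then $h_0$ does not depend on $\varepsilon$.
- If $A>0$ is fixed and $B\geq 0$ is bounded, then $h_0$ is of order $\varepsilon^{1/3}$.

In both cases Theorem 1 applies for all small $\varepsilon$.

**Theorem 2.** *Let $\mathbf U$ be the grain boundary constructed in Theorem 1, let $k=\pi\cos\alpha/h$, and suppose that*

$$
\frac{\tau A}{(1+k^2)^2}+\frac{\theta B}{(1+D^2k^2)^2}<1.
\tag{2.3}
$$

*Consider the linearisation of (1.1) about $\mathbf U$ on perturbations that change sign under $y\mapsto y+h/\cos\alpha$ and are square integrable over one period. Its spectrum lies in $\{\operatorname{Re}\lambda<0\}\cup\{0\}$. Condition (2.3) holds if $(\tau+\theta)\varepsilon h_0\le c$, where $c$ depends only on $H$ and $I$.*

*Remark 1.* The stripe $\mathbf U_s$ is the same for all angles. Identity (2.2) says that the quadratic term of its translation eigenvalue, as a function of the transverse wavenumber, vanishes. Thus $\mathbf U_s$ lies on the zigzag boundary, as predicted in [11].

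*Remark 2.* The proof is carried out for equation (3.1) below and allows $m_i=0$. It therefore also gives tilt grain boundaries for the Ohta–Kawasaki equation at equal volume fractions and strong segregation.

## 3. The energy, its minimisers and the slow-fast structure

### 3.1. Singular limit set-up

Measure lengths in units of $h_0$ and solve for $V$ and $W$. The stationary problem becomes

$$
-\delta\Delta u+\delta^{-1}F'(u)+Ku=0,\qquad K=\sum_{i=1}^2a_i(m_i^2-\Delta)^{-1},
\tag{3.1}
$$

with $a_1=Ah_0^3/\varepsilon$, $a_2=Bh_0^3/(\varepsilon D^2)$, $m_1=h_0$ and $m_2=h_0/D$. Equation (2.1) reads

$$
\sum_ia_i\,g(m_i)/m_i^3=\sigma.
\tag{3.2}
$$

We allow $a_i\ge0$ and $m_i\in[0,H]$, with $g(m)/m^3=1/12$ at $m=0$. These parameters then range over a compact set.

Fix a compact set $J\subset(2,\infty)\setminus\{6,10,14,\dots\}$ whose interior contains $2/\cos\alpha$ for all $\alpha\in I$. For $\ell\in J$ we work on the cylinder $\Omega=\mathbb R\times(\mathbb R/\ell\mathbb Z)$, with points $z=(x,y)$. A function is *antiperiodic* if it changes sign under $y\mapsto y+\ell/2$.

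An antiperiodic function contains only $y$-frequencies that are odd multiples of $2\pi/\ell$. Fix $\mu\in(0,1]$ with $\mu<2\pi/\ell$ on $J$. On antiperiodic functions, $K\ge0$ is convolution with an even kernel $\mathcal K$ satisfying

$$
|\mathcal K|\le Ce^{-\mu|x|}\big(1+\log^+(1/r)\big),\qquad|\nabla\mathcal K|\le Ce^{-\mu|x|}(1+1/r),
\tag{3.3}
$$

where $r$ is the distance to $\{0\}\times\frac\ell2\mathbb Z$. The same bounds hold for each $(m_i^2-\Delta)^{-1}$. In particular $\|Kf\|_{C^1}\le C\|f\|_\infty$.

Throughout, $\delta$ is small, and constants are uniform in $\delta,\ell,a_i,m_i$ unless stated otherwise. *Along a sequence* means along parameter values with $\delta\to0$ for which $\ell,a_i,m_i$ converge. We suppress the index, view functions as periodic on the plane, and pass to subsequences freely.

Let $\operatorname{sq}(n)=\operatorname{sign}\sin\pi n$. For odd $N$ with $|N|<\ell/2$, define $\alpha_N\in(0,\pi)$ by $\cos\alpha_N=2N/\ell$. The *sharp stripes of class $N$* are

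$$
\mathcal S_N=\{\operatorname{sq}(n):\ n=x\sin\alpha_N+y\cos\alpha_N+n_0,\ n_0\in\mathbb R\},
$$

and $\mathcal S$ is the union of all classes. For $S=\operatorname{sq}(n)$, let $S^\delta=S\,q(\operatorname{dist}(n,\mathbb Z)/\delta)$. Distances near the circle $x=t$ are measured by

$$
\rho_t(f)=\int_\Omega e^{-\mu|x-t|}|f|,\qquad d_t(u)=\min_{S\in\mathcal S}\rho_t(u-S).
$$

Note that $d_t\le e^{\mu|t-t'|}d_{t'}$.

### 3.2. Minimisers and gluing

The local and total energy densities are

$$
\mathfrak e(u)=\tfrac\delta2|\nabla u|^2+\delta^{-1}F(u),\qquad\mathfrak h(u)=\mathfrak e(u)+\tfrac12uKu.
$$

A function is *admissible* if it is antiperiodic, lies in $H^1_{\rm loc}$, and satisfies $|u|\le2$. An admissible $u$ is a *minimiser* if

$$
\int_\Omega\big(\mathfrak h(u+\varphi)-\mathfrak h(u)\big)\ge0
\tag{3.4}
$$

for every bounded antiperiodic $\varphi\in H^1$ with compact support.

Truncating a competitor $w$ at $\pm2$ gives a function $\bar w$ with lower energy. Indeed, the potential term drops by at least $6\delta^{-1}\int|w-\bar w|$. Since $K\ge0$, the nonlocal term rises by at most $C\int|w-\bar w|$. So admissible competitors suffice.

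The left side of (3.4) is continuous under weak $H^1_{\rm loc}$ convergence of admissible functions $u$. Hence minimisers exist: minimise with prescribed values on $|x|>T$, and let $T\to\infty$ using interior elliptic estimates.

**Lemma 3.** *A minimiser is a smooth solution of (3.1), with $|\nabla u|\le C/\delta$ and $\int_{B_r}\mathfrak e(u)\le Cr$ on every disc of radius $r\le1$.*

*Proof.* Interior estimates on discs of radius $\delta$ give the gradient bound, and hence the case $r\le\delta$. For $\delta<r\le1/4$, replace $u$ by $1$ on $B_r$ and by $-1$ on its shift by $\ell/2$, interpolating across annuli of width $\delta$. The competitor has local energy at most $Cr$ in the modified region, and the nonlocal energy changes by $O(r^2)$. Larger discs follow by covering. ∎

**Lemma 4.** *Let $t_1<\dots<t_k$ be at least $1$ apart, with complementary intervals $I_0,\dots,I_k$, and let $w_0,\dots,w_k$ be admissible. Let $w=w_l$ for $x\in I_l$, except that $w$ interpolates linearly from $w_{l-1}$ to $w_l$ on $t_l<x<t_l+\delta$. Then*

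$$
\sum_l\Big[\int_{x\in I_l}\big(\mathfrak h(w)-\mathfrak h(w_l)\big)\Big]_+\le C\sum_lG_{t_l},
$$

*where*

$$
G_{t_l}=\int_{t_l<x<t_l+\delta}\Big(\mathfrak e(w_{l-1})+\mathfrak e(w_l)+\frac{|w_l-w_{l-1}|^2}\delta\Big)+\rho_{t_l}(w_l-w_{l-1}).
$$

*Proof.* The local energy in an interpolation layer is bounded by a multiple of the first term of $G_{t_l}$, because $\sqrt F$ is Lipschitz on $[-2,2]$. By (3.3),

$$
\int_{x\in I_l}|wKw-w_lKw_l|\le C\int_\Omega e^{-\mu\operatorname{dist}(x,I_l)}|w-w_l|.
$$

Now use

$$
|w-w_l|\le\sum_{l'>l}\mathbf 1_{x>t_{l'}}|w_{l'}-w_{l'-1}|+\sum_{l'\le l}\mathbf 1_{x<t_{l'}+\delta}|w_{l'}-w_{l'-1}|,
$$

and sum the geometric series in $l$. ∎

Gluing an admissible $w$ into a minimiser $u$ at two points $a$ and $b\ge a+1$ gives

$$
\int_{a<x<b}\mathfrak h(u)\le\int_{a<x<b}\mathfrak h(w)+C(G_a+G_b).
\tag{3.5}
$$

If $w$ is also a minimiser, then $G_a+G_b\le C$. Taking translates of $u$ for $w$ shows that $T\mapsto\int_{0<x<T}\mathfrak h(u)$ is additive up to a bounded error. It is therefore within a constant of a linear function $e_\delta\ell T$, and the slope is the same for all minimisers.

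For a weight $\chi(x)$, define the renormalised energy

$$
\mathcal E(w;\chi)=\int_\Omega\chi\,\big(\mathfrak h(w)-e_\delta\big).
$$

We write $\mathcal E(w;(a,b))$ when $\chi=\mathbf 1_{(a,b)}$. For minimisers $u$ and admissible $w$, we have shown that

$$
|\mathcal E(u;(a,b))|\le C,\qquad\mathcal E(w;(a,b))\ge-C-C\int_{x\in(a,a+\delta)\cup(b,b+\delta)}\mathfrak e(w).
\tag{3.6}
$$

The gluing errors become small after averaging over the cuts. Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. For $R\ge1$ and $p'\ge p+R+1$, define the *plateau*

$$
\chi_{p,p'}(x)=\sin^2\vartheta\Big(\frac{x-p}R\Big)-\sin^2\vartheta\Big(\frac{x-p'}R\Big).
$$

Its square root is smooth. It is an average of the functions $\mathbf 1_{(a,b)}$ over $a\in(p,p+R)$ and $b\in(p',p'+R)$, with bounded densities.

Suppose the two functions glued at $a$ have local energy at most $M$ on every strip of unit width. By Fubini's theorem,

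$$
\text{the average of }G_a\text{ is at most }C_R\big(\delta M+\rho_p(w_l-w_{l-1})\big).
\tag{3.7}
$$

The same holds at $b$.

**Lemma 5.** *If $u$ is a minimiser and $S,S'\in\mathcal S$ have the same class, then*

$$
\mathcal E(u;\chi_{p,p'})\ge-C_R\big(\delta+\rho_p(u-S)+\rho_{p'}(u-S')\big).
$$

*Proof.* Given $a$ and $b$, choose $y_0$ with $S'(x+b,y)=S(x+a,y+y_0)$. Glue the functions $u(x-l(b-a),y+ly_0)$ at the points $a+l(b-a)$, for $l=1,\dots,k$. Every cut has the same error $G$.

Lemma 4 and (3.6) give $-C\le k\,\mathcal E(u;(a,b))+CkG$. Hence $\mathcal E(u;(a,b))\ge-CG$. Estimate the difference of the glued functions through $S$ and $S'$, and average over $a$ and $b$ as in (3.7). ∎

### 3.3. The reduced sharp-interface energy

Following [15], split the symbol of $K$ as $\widehat K=\widehat L+\widehat Q$, where

$$
\widehat L(\xi)=\sum_i\frac{a_i\,(\cosh m_i-\cos|\xi|)}{(1+\cosh m_i)(m_i^2+|\xi|^2)},\qquad
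\widehat Q(\xi)=\sum_i\frac{2a_i\cos^2(|\xi|/2)}{(1+\cosh m_i)(m_i^2+|\xi|^2)}.
$$

We have

$$
\frac{\cosh m-\cos|\xi|}{m^2+|\xi|^2}=\int_0^1\cosh(m(1-t))\,\frac{\sin t|\xi|}{|\xi|}\,dt.
$$

The factor $\sin(t|\xi|)/|\xi|$ is the Fourier transform of the planar wave kernel $(2\pi)^{-1}(t^2-|z|^2)_+^{-1/2}$, whose marginal on a line is $\frac12\mathbf 1_{(-t,t)}$. So $L$ is radial, positive in the open unit disc, and zero outside it. By (3.2), for every unit vector $\nu$,

$$
\int_{\mathbb R^2}L(z)|z\cdot\nu|\,dz=2\int_{\mathbb R}L(s,0)s^2\,ds=\sigma.
\tag{3.8}
$$

Put $e_0=\frac12\widehat L(0)$. For $S\in\mathcal S$ we have $QS=0$. By (3.8), the mean of $S\,LS$ is $\widehat L(0)-2\sigma$. So the mean of $\mathfrak h(S^\delta)$ over any circle $x=\text{const}$ is $e_0+o(1)$, and (3.6) gives $e_\delta\le e_0+o(1)$.

**Lemma 6.** *(a) For every $\eta>0$ there are $c_\eta,T_\eta>0$ with the following property. Let $u$ be a minimiser and $\chi=\chi_{p,p'}$. Suppose that $\{\chi=1\}$ contains $k$ disjoint intervals $(t_l-T_\eta,t_l+T_\eta)$ with $d_{t_l}(u)\ge\eta$. Then*

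$$
\mathcal E(u;\chi)\ge kc_\eta-C/R-o(1).
$$

*Here $o(1)\to0$ as $\delta\to0$, uniformly for fixed $\eta$, fixed $R$ and bounded $p'-p$.*

*(b) Suppose that minimisers $u$ converge in $L^1_{\rm loc}$ along a sequence to $S\in\mathcal S$, with jump set $\Gamma$. Then $\mathfrak e(u)\,dz\rightharpoonup\sigma\mathcal H^1|_\Gamma$.*

*Proof.* It suffices to argue along a sequence. We use Lemma 3 and the Modica–Mortola theorem [12]. They give $u\to u_0$ in $L^1_{\rm loc}$, where $u_0=\pm1$ has uniformly bounded variation on unit strips, and

$$
\mathfrak e(u)\,dz\rightharpoonup\tfrac\sigma2|Du_0|+\mathfrak m,\qquad\mathfrak m\ge0.
$$

*Step 1: a localised lower bound.* Let $\beta=\sqrt\chi$. Then

$$
\int\chi\,u_0Ku_0-\langle\beta u_0,K\beta u_0\rangle=\tfrac12\iint\mathcal K(z-z')\big(\beta(z)-\beta(z')\big)^2u_0(z)u_0(z')=O(1/R),
$$

and likewise for $L$. Since $u_0(z)u_0(z+z')=1-|u_0(z+z')-u_0(z)|$, formula (3.8) gives

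$$
\begin{aligned}
\lim\int\chi\,(\mathfrak h(u)-e_0)={}&\int\chi\,d\mathfrak m+\tfrac12\langle\beta u_0,Q\beta u_0\rangle+O(1/R)\\
&+\tfrac12\int L(z')\Big[\int\chi\,|z'\cdot Du_0|-\int\chi\,|u_0(z+z')-u_0(z)|\,dz\Big]dz'.
\end{aligned}
\tag{3.9}
$$

For $t\in[0,1]$ write $z_t=z+(t-\frac12)z'$, and set

$$
\Theta_{z',t}(z)=|u_0(z_1)-u_0(z_t)|+|u_0(z_t)-u_0(z_0)|-|u_0(z_1)-u_0(z_0)|\ge0.
$$

The first two terms are bounded by the variation of $u_0$ along the segment from $z_0$ to $z_1$. Average the bracket in (3.9) over $\pm z'$. Symmetric averages of $\chi$ over unit distances differ from $\chi$ by $O(R^{-2})$, on a set of length $O(R)$. Hence the averaged bracket is at least $\int\chi\,\Theta_{z',t}-C/R$.

Next, $\widehat Q\ge 2c_1\cos^2(|\xi|/2)/(1+|\xi|^2)$ for some $c_1>0$. The operator $\cos(|\nabla|/2)$ is the wave propagator at time $1/2$, so its kernel is supported in the disc of radius $1/2$. Define

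$$
\mathcal D_T(u_0)=\tfrac12\int L(z')\int_0^1\!\int_{|x|<T}\Theta_{z',t}\,dz\,dt\,dz'+c_1\big\|\cos(|\nabla|/2)u_0\big\|^2_{H^{-1}(|x|<T)}.
$$

Squared $H^{-1}$ norms are superadditive over disjoint strips. So if $\chi=1$ on the disjoint intervals $|x-t_l|<T+1$, then

$$
\lim\int\chi\,(\mathfrak h(u)-e_0)\ge\int\chi\,d\mathfrak m+\sum_l\mathcal D_T\big(u_0(\cdot+t_l,\cdot)\big)-C/R.
\tag{3.10}
$$

*Step 2: the equality case.* Suppose $\mathcal D_T(u_0)=0$ for all $T$. By continuity of translations in $L^1_{\rm loc}$, $\Theta_{z',t}=0$ almost everywhere for all $|z'|<1$ and all $t$. So in any open disc of diameter $1$, the density points of each phase form a convex set. In such a disc, $u_0$ is therefore constant or jumps across one straight line.

It follows that the jump set consists of parallel lines at least $1$ apart, and $u_0=f(n)$ for a coordinate $n$ normal to them. The equation $\cos(|\nabla|/2)u_0=0$ says that $f(n+1)=-f(n)$. Hence $f$ is a translate of $\operatorname{sq}$. Antiperiodicity and $\ell\in J$ now give $u_0\in\mathcal S$.

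*Step 3: conclusion.* The possible limits $u_0$ with $d_0(u_0)\ge\eta$, together with their parameters, lie in a compact set of functions obeying the same variation bound. On this set $\mathcal D_T$ is lower semicontinuous and nondecreasing in $T$. By Step 2, $\mathcal D_T\ge c_\eta>0$ there for some $T$. Part (a) follows from (3.10), with $T_\eta=T+1$, because $e_\delta\le e_0+o(1)$.

For (b), average (3.5) with $w=S^\delta$ and use (3.7). The left side of (3.10) is then at most $0$. So $\int\chi\,d\mathfrak m\le C/R$ for all plateaus, and $\mathfrak m=0$. ∎

### 3.4. The fast transition layers

Let $u$ be a minimiser and $\Lambda=\{u^2<2/3\}$. Outside $\Lambda$ we have $F''(u)\ge1$. Lemma 3 gives $|\Lambda\cap B_r|\le C\delta r$ for $r\le1$. We study the linearised equation

$$
-\delta\Delta\psi+\delta^{-1}F''(u)\psi+K\psi=0
\tag{3.11}
$$

in the norms $\|\psi\|_t^2=\delta\int_{|x-t|<1}\psi^2$. Let $\Phi_\delta$ be the kernel of $(1-\delta^2\Delta)^{-1}$ on the plane. It is a probability density that decays exponentially on the scale $\delta$.

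**Lemma 7.** *Let $\psi$ be a bounded antiperiodic solution of (3.11) with $\|\psi\|_t\le Ce^{\mu|t|/4}$ for all $t$. Then, for $r\le1$,*

$$
|\psi|\le2\Phi_\delta*(\mathbf 1_\Lambda|\psi|)+C\delta e^{\mu|x|/4},\qquad
\int_{B_r(z)}|\psi|\le C\sqrt r\,e^{\mu|x|/4},\qquad
|K\psi|\le Ce^{\mu|x|/4}.
$$

*Proof.* Kato's inequality gives $(1-\delta^2\Delta)|\psi|\le2\cdot\mathbf 1_\Lambda|\psi|+\delta|K\psi|$. We convolve this with $\Phi_\delta$.

By the Cauchy–Schwarz inequality, $\delta|K\psi|\le C\sqrt\delta\,e^{\mu|x|/4}$ and $\int_{B_r(z)\cap\Lambda}|\psi|\le C\sqrt r\,e^{\mu|x|/4}$. This proves the second estimate. The third follows by summing the logarithmic singularity in (3.3) over dyadic annuli. The third then implies the first. ∎

By Young's inequality, on bounded sets,

$$
\int_{\operatorname{dist}(z,\Lambda)>\varrho\delta}\big(|\psi|+\delta\psi^2\big)\le Ce^{-\varrho/2}+o(1).
\tag{3.12}
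$$

On bounded sets at a fixed positive distance from $\Lambda$ we have $|\psi|\le C\delta$, and hence $|\nabla\psi|\le C$ by interior estimates.

Lemma 7 applies to $u_x$ and $u_y$, centred at any point. This gives

$$
|K\nabla u|\le C,\qquad\int_{B_r}|\nabla u|\le C\sqrt r,\qquad|\nabla u|\le C\delta^{-1}e^{-\operatorname{dist}(z,\Lambda)/2\delta}+C\delta.
\tag{3.13}
$$

**Lemma 8.** *Suppose that minimisers $u$ converge in $L^1_{\rm loc}$ along a sequence to $\operatorname{sq}(n)$. Here $n=x\sin\alpha+y\cos\alpha$, $s=x\cos\alpha-y\sin\alpha$ and $\alpha=\alpha_N$.*

*On bounded sets, the zero set of $u$ consists of graphs $n=j+f_j(s)$, $j\in\mathbb Z$, with $f_j\to0$ in $C^1$. In the coordinate $\xi$ defined by $n=j+f_j(s)+\delta\xi$,*

$$
u\to(-1)^jq(\xi),\qquad\delta\nabla u\to(-1)^jq'(\xi)\,e_n,
$$

*locally uniformly in $(s,\xi)$, where $e_n=\nabla n$. For each $\eta>0$, the set where $\big||u|-1\big|\ge\eta$ lies within $O(\delta)$ of these graphs.*

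The proof is in Appendix A.

## 4. The far field of a minimiser

Let $\eta>0$ be so small that $\rho_t(S-S')>3\eta$ whenever $S$ and $S'$ have different classes. Call $t$ *good* for $u$ if $d_t(u)<\eta$, and *bad* otherwise. A good point has a well-defined class, and the class is constant on any interval of good points.

### 4.1. Defects are confined to a bounded region

**Lemma 9.** *There is $R=R(\eta)$ such that the following holds for $\delta$ small, depending on $\eta$. The bad points of a minimiser $u$ form a bounded set. If this set is not empty, then $\mathcal E(u;\chi_{p,p'})\ge c_\eta/4$ for a sequence of plateaus with $p\to-\infty$ and $p'\to\infty$.*

*Proof.* Choose $R$ so that $C/R<c_\eta/4$ in Lemma 6. Then choose $\eta'$ with $\eta'e^{\mu(T_\eta+R)}<\eta$ and $2C_R\eta'<c_\eta/16$, where $C_R$ is the constant in Lemma 5.

Apply Lemma 6(a) with $\eta'$ in place of $\eta$, and use the upper bound in (3.6). It follows that there is $T'$ such that, for small $\delta$, every interval of length $T'$ contains a point with $d_t<\eta'$. Choose such points $p_l$, $l\in\mathbb Z$, with gaps between $R+1$ and $T'+R+1$.

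Call $l$ bad if $[p_l,p_{l+1}]$ contains a bad point. That point is more than $T_\eta+R$ from both ends. So for small $\delta$, Lemma 6(a) gives

$$
\mathcal E(u;\chi_{p_l,p_{l+1}})\ge c_\eta/2.
$$

Along a string of consecutive indices that are not bad, the class is constant. The plateaus of the string add up to a single plateau. By Lemma 5, its energy is at least $-C_R(\delta+2\eta')\ge-c_\eta/8$.

Thus, if there are $k\ge1$ bad indices in $[l,l')$,

$$
C\ge\mathcal E(u;\chi_{p_l,p_{l'}})\ge kc_\eta/2-(k+1)c_\eta/8\ge kc_\eta/4.
$$

This bounds $k$ and proves both claims. ∎

### 4.2. Exponential decay along the stripes

For integer $t$, let

$$
b(t)=\min_\kappa\|u_x-\kappa u_y\|_t,
$$

and let $\kappa(t)$ be the minimising value. By Lemma 3, $b(t)\le C$.

We also have $\delta\int_{t<x<t+1}u_y^2\ge c$. To see this, note that $u$ has a zero on every circle $x=\text{const}$. Apart from a set of $x$ of measure $O(\delta)$, the circle also leaves $\Lambda$. So $\int_{t<x<t+1}\sqrt{F(u)}\,|u_y|\ge c$, and the Cauchy–Schwarz inequality gives the claim. Consequently

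$$
|\kappa(t)|\le C,\qquad|\kappa(t+1)-\kappa(t)|\le C\big(b(t)+b(t+1)\big).
\tag{4.1}
$$

**Lemma 10.** *There are $\eta>0$ and $\gamma\in(0,\mu/8]$ such that, for small $\delta$, every minimiser satisfies*

$$
b(t)\le\tfrac12\sup_{t'\in\mathbb Z}e^{-\gamma|t'-t|}\,b(t')\qquad\text{at every good integer }t.
$$

*Proof. Step 1: normalisation.* Suppose the statement fails along a sequence with $\eta,\gamma\to0$. After translating, and reflecting in $y$ if necessary, we have $t=0$ and $u\to S=\operatorname{sq}(n)$ as in Lemma 8, with $N>0$. Let $\Gamma_j=\{n=j\}$ and $\Gamma=\bigcup_j\Gamma_j$. Put

$$
\psi=\frac{u_x-\kappa(0)u_y}{b(0)},\qquad\psi_0=\frac{u_y}{\cos\alpha}.
$$

Both functions solve (3.11). By (4.1) and the failure of the inequality,

$$
\min_\kappa\|\psi-\kappa\psi_0\|_0=1,\qquad\|\psi\|_t\le C(1+|t|)e^{\gamma|t|}.
\tag{4.2}
$$

So Lemma 7 applies to $\psi$. We show that $\psi/\psi_0$ tends to a constant on $\Gamma$, and that this contradicts (4.2).

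*Step 2: compactness.* Work on a bounded part of the strip $|n-j|<1/2$. By Lemma 8, $(-1)^j\psi_0\ge c/\delta$ on $\Lambda$. So the negative part $f$ of $(-1)^j\psi_0$ satisfies $(1-\delta^2\Delta)f\le C\delta$ and $f\le C/\delta$. Hence $f\le C\delta$ for $|n-j|\le1/4$.

Let $\mathcal L_0=-\delta\Delta+\delta^{-1}F''(u)$. For a large constant $M$, the function $Z=(-1)^j\psi_0+M\delta$ is positive for $|n-j|\le1/4$. Also

$$
\mathcal L_0Z=MF''(u)-(-1)^jK\psi_0
$$

is bounded, and is nonnegative outside $\Lambda$.

Put $\zeta=(-1)^j\psi/Z$, and let $\phi$ be a cut-off supported in $|n-j|<1/4$. Evaluating the quadratic form of $\mathcal L_0$ on $\phi\psi$ in two ways gives

$$
\int\delta Z^2|\nabla(\phi\zeta)|^2+\int\phi^2\psi^2\,\frac{\mathcal L_0Z}Z=\int\delta\psi^2|\nabla\phi|^2-\int\phi^2\psi K\psi.
$$

The right side is bounded by Lemma 7. The second term on the left is at least $-C\delta\int_\Lambda\phi^2\psi^2\ge-C$. So $\int\delta Z^2|\nabla\zeta|^2$ is locally bounded on $|n-j|\le1/8$.

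In the coordinates $(s,\xi)$ we have $dz=\delta\,ds\,d\xi$ and $\delta Z\to q'(\xi)>0$. Therefore $\zeta$ is bounded in $H^1_{\rm loc}(ds\,d\xi)$, and $\partial_\xi\zeta\to0$ in $L^2_{\rm loc}$. Its limit is a function on $\Gamma_j$, which we write as $\zeta_j(x)$. Since $f_j'\to0$, the derivative $\partial_s\zeta$ at fixed $n$ converges weakly to $\partial_s\zeta_j$.

Antiperiodicity gives $\zeta_{j+N}=\zeta_j$. By (4.2), the local $L^2$ norms of $\zeta_j$ grow at most linearly. Let $\bar\zeta$ denote the function on $\Gamma$ formed by the $\zeta_j$. The tails in $\xi$ are controlled by (3.12), so

$$
\psi_0\,dz\rightharpoonup S_n:=2\sum_j(-1)^j\mathcal H^1|_{\Gamma_j},\qquad\psi\,dz\rightharpoonup\bar\zeta S_n,
$$

and

$$
\|\psi-\kappa\psi_0\|_0^2\to\sigma\int_{\Gamma\cap\{|x|<1\}}(\bar\zeta-\kappa)^2.
$$

By (4.2), $\bar\zeta$ is not constant.

*Step 3: the limit equation.* Write $f^{(i)}=(m_i^2-\Delta)^{-1}f$. By (3.11), the field

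$$
\delta(\psi_0\nabla\psi-\psi\nabla\psi_0)-\sum_ia_i\big(\psi_0^{(i)}\nabla\psi^{(i)}-\psi^{(i)}\nabla\psi_0^{(i)}\big)
$$

is divergence free. Its flux through the circle $x=\text{const}$ is a constant multiple of

$$
\frac d{dx}\int_0^\ell\Big(\delta u_xu_y-\sum_ia_iu^{(i)}_xu^{(i)}_y\Big)dy.
$$

The flux is independent of $x$ and the integral is bounded, so the flux is zero.

Let $\varphi$ be smooth, $\ell/2$-periodic in $y$, and constant for $x\ll0$ and for $x\gg0$. The two constants may differ. Integrating the field against $\nabla\varphi$ gives

$$
\delta\int\nabla\varphi\cdot(\psi_0\nabla\psi-\psi\nabla\psi_0)+\tfrac12\iint\mathcal K(z-z')\big(\varphi(z)-\varphi(z')\big)\big(\psi_0(z)\psi(z')-\psi(z)\psi_0(z')\big)=0.
\tag{4.3}
$$

To write the nonlocal term in this form, integrate by parts for compactly supported $\psi$ and $\psi_0$, and extend to bounded functions by (3.3).

Take smooth functions $\varphi_j(x)$ with $\varphi_{j+N}=\varphi_j$, which either have compact support, or are independent of $j$ and have compactly supported derivative. Let $\sum_j\phi(n-j)=1$ be a partition of unity with $\phi=1$ on $[-\frac14,\frac14]$. Use the test function

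$$
\varphi=\sum_j\phi(n-j)\,\varphi_j\big(x-(n-j)\sin\alpha\big).
$$

Near each $\Gamma_j$ it depends only on $s$.

Where $\operatorname{dist}(n,\mathbb Z)\ge1/8$, the first integrand in (4.3) is $O(\delta^2)$. Where $|n-j|<1/8$,

$$
\psi_0\nabla\psi-\psi\nabla\psi_0=Z^2\nabla\zeta-(-1)^jM\delta\nabla\psi.
$$

The last term contributes $O(\sqrt\delta)$, since (3.11) gives $\|\nabla\psi\|_{L^2_{\rm loc}}\le C\delta^{-3/2}$. The term $\delta Z^2\nabla\zeta$ passes to the limit by Step 2 and (3.12).

The kernel $\mathcal K(z-z')(\varphi(z)-\varphi(z'))$ is continuous and bounded by $Ce^{-\mu(|x|+|x'|)/2}$. So the double integral converges as well, by Lemma 7. We obtain

$$
\sigma\int_\Gamma\partial_s\bar\zeta\,\partial_s\varphi-\tfrac12\iint\mathcal K(z-z')\big(\bar\zeta(z)-\bar\zeta(z')\big)\big(\varphi(z)-\varphi(z')\big)\,S_n(dz)\,S_n(dz')=0.
\tag{4.4}
$$

*Step 4: the limit is constant.* The form in (4.4) is invariant under translation in $x$ and in $j$. Decompose

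$$
\zeta_j(x)=\sum_\varsigma e^{\mathrm i\varsigma j}\zeta^\varsigma(x),\qquad\varsigma\in\tfrac{2\pi}N\{0,\dots,N-1\}.
$$

Let $\mathbb O=\pi(2\mathbb Z+1)$. Then $S_n=2\sum_{k\in\mathbb O}e^{\mathrm ikn}$. So on the mode $e^{\mathrm i(\omega x+\varsigma j)}$ the form has the symbol

$$
\lambda_\varsigma(\omega)=\sigma p^2+4\sum_{k\in\mathbb O}\Big[\widehat K\big(\omega e_x+(\varsigma+k)e_n\big)-\widehat K(ke_n)\Big],\qquad p=\omega\cos\alpha.
$$

It is smooth in $\omega$ by (3.3).

Insert $\widehat K=\widehat L+\widehat Q$ and apply Poisson summation to the part containing $\widehat L$. Since $L$ vanishes outside the unit disc, only the line $n=0$ contributes. Using (3.8) and $\widehat Q(ke_n)=0$, we find

$$
\lambda_\varsigma(\omega)=4\int_{\mathbb R}L(s,0)\Big(\cos ps-1+\frac{p^2s^2}2\Big)ds+4\sum_{k\in\mathbb O}\widehat Q\big(\omega e_x+(\varsigma+k)e_n\big).
\tag{4.5}
$$

Both terms are nonnegative. The first is positive for $\omega\ne0$. The second is positive for $\omega=0$ and $\varsigma\ne0$. For $\varsigma=0$ and small $\omega$, the summand $k=\pi$ is at least $c\,\omega^2\sin^2\alpha$.

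For $\varsigma\neq0$, compactly supported test functions give $\lambda_\varsigma(-\mathrm i\partial_x)\zeta^\varsigma=0$. Since $\zeta^\varsigma$ is tempered and $\lambda_\varsigma>0$, we get $\zeta^\varsigma=0$.

For $\varsigma=0$, take $\varphi_j$ independent of $j$. The double integral in (4.4) then has an even, exponentially decaying kernel in $x-x'$, and acts only on differences. So (4.4) is the pairing of $\partial_x\varphi_j$ with the image of $\partial_x\zeta^0$ under the multiplier $\lambda_0(\omega)/\omega^2$. This multiplier is smooth and everywhere positive. As $\partial_x\varphi_j$ is an arbitrary test function, $\partial_x\zeta^0=0$.

Thus $\bar\zeta$ is constant, contradicting Step 2. ∎

From now on $\eta$ and $\gamma$ are fixed as in Lemma 10.

### 4.3. Selection of the stripe

**Proposition 11.** *For small $\delta$ there is a one-dimensional solution $u_s$ of (3.1), independent of $\ell\in J$, with $u_s(n+h)=-u_s(n)$ and $h=1+o(1)$. It satisfies $u_s=q(\min(n,h-n)/\delta)+o(1)$ on $[0,h]$, and*

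$$
\delta\int_0^hu_s'^2=\sum_ia_i\int_0^h\big(\partial_nu_s^{(i)}\big)^2.
\tag{4.6}
$$

*For odd $N$ with $|N|<\ell/2$, let $\mathcal U_N$ consist of the functions $u_s(x\sin\alpha+y\cos\alpha+n_0)$, where $\alpha\in(0,\pi)$ and $\cos\alpha=2Nh/\ell$. Let $\mathcal U=\bigcup_N\mathcal U_N$. Then:*

*(a) For every element of $\mathcal U$, the mean of $\mathfrak h$ over each circle $x=\text{const}$ is $e_\delta$.*

*(b) Every minimiser differs from an element of $\mathcal U$ by $O(e^{-\gamma|x|})$ as $x\to-\infty$, and from an element of $\mathcal U$ by $O(e^{-\gamma|x|})$ as $x\to+\infty$.*

*Proof.* Let $u$ be a minimiser. By Lemma 9, all points with $|t|\ge t_0$ are good, for some $t_0$. For $M>0$ put

$$
b_M=\sup_t\ \min(e^{\gamma|t|},M)\,b(t)<\infty.
$$

Lemma 10 gives $b_M\le\max(Ce^{\gamma t_0},b_M/2)$. Letting $M\to\infty$, we get $b(t)=O(e^{-\gamma|t|})$.

By (4.1), $\kappa(t)$ converges exponentially to some $\kappa$ as $t\to+\infty$. Elliptic estimates for (3.11), at fixed $\delta$, give $u_x-\kappa u_y=O(e^{-\gamma x})$. Integrating along the lines $y+\kappa x=\text{const}$ shows that

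$$
u=P(y+\kappa x)+O(e^{-\gamma x})
$$

for some profile $P$. The same argument applies as $x\to-\infty$.

Each such far field is a limit of translates of $u$, and hence a minimiser. So its mean energy is $e_\delta$. Lemma 9 holds for arbitrarily small $\eta$ once $\delta$ is small enough. Therefore the distance of the far field from $\mathcal S$ tends to zero with $\delta$, and Lemma 8 applies to it.

Appendix B shows that all these far fields, for all $\ell\in J$, are rotations and translations of one profile $u_s$ with the stated properties. This proves (b). Part (a) follows because rotation preserves the mean energy. ∎

## 5. Proof of Theorem 1: grain boundaries as connections of least energy

Given $\alpha\in I$, take $\ell=2h/\cos\alpha$, with $h$ as in Proposition 11. For small $\delta$ this lies in $J$, and $\mathcal U_1$ consists of the stripes with inclination $\alpha$. Define

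$$
\mathcal U^-=\mathcal U_1\ \text{ in case (a)},\qquad\mathcal U^-=\mathcal U_1\cup\mathcal U_{-1}\ \text{ in case (b)},\qquad\mathcal U^+=\mathcal U\setminus\mathcal U^-.
$$

In case (a), $\ell<6$ and so $\mathcal U^+=\mathcal U_{-1}$. In case (b), $\mathcal U^+$ is the nonempty union of the classes with $|N|\ge3$. We construct a minimiser with left far field in $\mathcal U^-$ and right far field in $\mathcal U^+$.

**A minimising sequence.** Let $\mathcal A$ be the set of admissible functions that equal an element of $\mathcal U^-$ for $x\ll0$ and an element of $\mathcal U^+$ for $x\gg0$. By Proposition 11(a) and (3.3), the limit

$$
\mathcal E(w)=\lim_{T\to\infty}\mathcal E(w;(-T,T))
$$

exists for $w\in\mathcal A$. It is bounded below by (3.6). Let $w_k$ be a minimising sequence.

Let $M_k<\infty$ be the supremum of the local energy of $w_k$ over unit strips. Glue $S^\delta$ into $w_k$ on a bounded interval, and average over the cuts using (3.7). This gives $M_k\le C+C\delta M_k+o(1)$ as $k\to\infty$. So $M_k\le C$ for large $k$.

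For small $\delta$, each element of $\mathcal U_N$ is within $\eta/2$ of $\mathcal S_N$ in the distance $\rho_t$. Hence all $t$ near $\pm\infty$ are good for $w_k$, with different classes at the two ends. So $w_k$ has a first bad point, which we translate to $0$.

A subsequence converges weakly in $H^1_{\rm loc}$ to an admissible function $u$. Compactly supported changes, followed by truncation, preserve $\mathcal A$. Therefore $u$ is a minimiser.

We have $d_0(u)=\eta$, so $0$ is a bad point of $u$. For $t<0$, the function $u$ is within $\eta$ of a sharp stripe whose class belongs to $\mathcal U^-$. By Proposition 11, $u$ has far fields $u^-,u^+\in\mathcal U$. Since different classes are $3\eta$ apart, $u^-\in\mathcal U^-$.

**The right far field.** Suppose that $u^+\in\mathcal U^-$. Then $u^+\circ\iota=u^-$ for an isometry $\iota$ of the $y$-circle, and in case (a) we can take $\iota$ to be a translation. In both cases $\iota$ preserves $\mathcal U^+$.

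Glue the three functions $w_k$, $u^-$ and $w_k\circ\iota$ at points $a<b$. The result lies in $\mathcal A$. By Lemma 4 and Proposition 11(a),

$$
\inf_{\mathcal A}\mathcal E\le\mathcal E(w_k)-\mathcal E(w_k;(a,b))+C(G_a+G_b).
$$

Average over $a$ and $b$, with $R=R(\eta)$ from Lemma 9, and let $k\to\infty$. By (3.7) and weak lower semicontinuity,

$$
\mathcal E(u;\chi_{p,p'})\le C_R\big(\delta+\rho_p(u-u^-)+\rho_{p'}(u-u^+)\big).
$$

The last two terms vanish as $p\to-\infty$ and $p'\to\infty$. But $u$ has a bad point, so Lemma 9 gives $c_\eta/4\le C_R\delta$. This is false for small $\delta$. Hence $u^+\in\mathcal U^+$.

In case (b), reflect in $y$ if necessary so that $u^-\in\mathcal U_1$. By (3.3), the functions $u^{(i)}$ converge at the same exponential rate as $u$. Returning to the original variables proves Theorem 1, with (4.6) becoming (2.2). ∎

## 6. Proof of Theorem 2: spectral stability

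We use the original variables and a standard argument for skew-gradient systems [21]. On antiperiodic functions,

$$
P_1:=1-\Delta\ge1+k^2,\qquad P_2:=1-D^2\Delta\ge1+D^2k^2.
$$

Eliminate the two slow components. A number $\lambda$ with $\operatorname{Re}\lambda\ge0$ is then in the resolvent set if

$$
\mathcal T(\lambda)=\lambda-\varepsilon^2\Delta+F''(U)+A(P_1+\tau\lambda)^{-1}+B(P_2+\theta\lambda)^{-1}
$$

is invertible. Since $U$ is a minimiser, $\mathcal T(0)\ge0$. Let $c_*<1$ be the left side of (2.3).

For real $\lambda>0$ we have $(P_1+\tau\lambda)^{-1}\ge P_1^{-1}-\tau\lambda P_1^{-2}$, and similarly for $P_2$. Hence $\mathcal T(\lambda)\ge(1-c_*)\lambda$.

For nonreal $\lambda$,

$$
\frac{\operatorname{Im}\langle\mathcal T(\lambda)\psi,\psi\rangle}{\operatorname{Im}\lambda}=\|\psi\|^2-\tau A\|(P_1+\tau\lambda)^{-1}\psi\|^2-\theta B\|(P_2+\theta\lambda)^{-1}\psi\|^2\ge(1-c_*)\|\psi\|^2.
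$$

The same estimates hold for the adjoint $\mathcal T(\bar\lambda)$. So $\mathcal T(\lambda)$ is invertible for $\lambda\ne0$.

Finally, $A\le C\varepsilon/h_0^3$, $B\le C\varepsilon D^2/h_0^3$ and $k\ge c/h_0$. Therefore $c_*\le C(\tau+\theta)\varepsilon h_0$. ∎

## 7. Discussion

We have shown that the large amplitude stripes of (1.1) support grain boundaries of every misorientation, and that all of these select the same stripe. The construction uses the singular limit only to identify the ground states and their linearisation. It does not require the shape of the core, which for acute angles is expected to contain protrusions [11, 20].

### 7.1. Scope of the results

The symmetry $C=0$ is essential to the argument. Antiperiodicity excludes stripes parallel to the boundary, and makes the kernel decay uniformly even when the screening is weak.

The threshold $\cos\alpha=1/3$ is where a third orientation first fits on the cylinder. Beyond it, a symmetric grain boundary might split into asymmetric ones, and we have not decided whether it does. In case (a) the far fields are mirror images, but we do not claim that the core is mirror symmetric. The bound $\delta_0$ is uniform on $I$, but has not been shown to be uniform as $\alpha$ approaches $0$, $\pi/2$ or an excluded angle.

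### 7.2. Future research

At the excluded angles, stripes perpendicular to the boundary become ground states. For those, $\lambda_0(\omega)$ in (4.5) vanishes to fourth order, which suggests that convergence is only algebraic.

Theorem 2 concerns antiperiodic perturbations. The parity-breaking bifurcation computed in [11] suggests that this restriction cannot be removed for all angles. It would be interesting to locate such a bifurcation in (1.1), to treat $C\ne0$, and to continue the grain boundaries back to the onset of stripes.

## Appendix A. Proof of Lemma 8

Write $\nu=\nabla u/|\nabla u|$ where $\nabla u\ne0$.

*Step 1: a curvature bound.* Let $\phi$ be a cut-off supported in a disc of radius $1/4$. Test the nonnegative second variation with the antiperiodic extension of $\phi|\nabla u|$. Its nonlocal part is bounded, by (3.3) and (3.13).

Multiply (3.11) for $\partial_lu$ by $\phi^2\partial_lu$, sum over $l$, and subtract. Since $|D^2u|^2-|\nabla|\nabla u||^2=|\nabla u|^2|\nabla\nu|^2$ where $\nabla u\neq0$, we obtain

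$$
\int\phi^2\delta|\nabla u|^2|\nabla\nu|^2\le\int\delta|\nabla u|^2|\nabla\phi|^2+\int\phi^2|\nabla u||K\nabla u|+C\le C.
\tag{A.1}
$$

*Step 2: the fast scale.* For any sequence of points $z_*$, the functions $u(z_*+\delta\,\cdot)$ converge in $C^2_{\rm loc}$ to a bounded solution $\tilde u$ of $\Delta\tilde u=F'(\tilde u)$.

After rescaling, the integral $\int|\nabla u|^2|\nabla\nu|^2$ over bounded sets is $O(\delta)$ by (A.1). So $\nabla\tilde u$ has locally constant direction where it is nonzero. By analyticity, $\tilde u$ is one-dimensional.

Lemma 3 bounds its energy on $B_r$ by $Cr$. This excludes the zero solution and the nonconstant periodic solutions. Hence $\tilde u=\pm1$, or $\tilde u$ is a rotated translate of $q$. In particular, $|\nabla u|\ge c/\delta$ on $\Lambda$.

*Step 3: one good level set.* Let $X=\cos(\pi n)e_n$ and $\Psi(u)=\int_0^u\sqrt{2F}$, so that $|\nabla\Psi(u)|\le\mathfrak e(u)$. For any cut-off $\phi\ge0$, Lemma 6(b) gives

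$$
\int\phi\,|\nabla\Psi(u)|\,(1-X\cdot\nu)\le\int\phi\,\mathfrak e(u)+\int\Psi(u)\operatorname{div}(\phi X)\to\sigma\int_\Gamma\phi-\sigma\int_\Gamma\phi=0.
$$

Also $|\nu-X|^2\le2(1-X\cdot\nu)$. Fix a large disc. By the coarea formula, (A.1) and Step 2, there is a level $t\in(-\frac12,\frac12)$ for which, inside that disc,

$$
\int_{\{u=t\}}|\nu-X|^2\,d\mathcal H^1\to0,\qquad\int_{\{u=t\}}|\nabla\nu|^2\,d\mathcal H^1\le C.
$$

The level set is a union of smooth curves. A closed component has total absolute curvature at least $2\pi$, so the second bound gives it length at least $c$. Thus every point of the level set in a smaller disc lies on an arc of fixed length. The one-dimensional Sobolev interpolation inequality on these arcs gives $\nu-X\to0$ uniformly.

*Step 4: the graphs.* By Step 2, every point with $\big||u|-1\big|\ge\eta$ is within $O(\delta)$ of $\{u=t\}$, and its normal differs from the normal there by $o(1)$. So $\nu-X\to0$ uniformly at these points too. As $|\nu|=1$, they approach the lines $n=j$, and $\nu\to(-1)^je_n$.

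Away from those lines, $u$ therefore has locally constant sign, which is that of $\operatorname{sq}(n)$ by $L^1$ convergence. On each normal segment across $n=j$, the function $u$ changes sign, and all its zeros are crossed in the same direction. So there is exactly one zero. This gives the graphs with $f_j\to0$ in $C^1$, and Step 2 gives the profiles. ∎

## Appendix B. Uniqueness of the selected stripe

We argue along a sequence. Write a far field as $P(n)$, where $n$ is its own normal coordinate. By Lemma 8, its zeros divide one antiperiod into $|N|$ intervals of length $1+o(1)$. We call the restriction of $|P|$ to one such interval a *hump*, and translate the interval to $(0,h)$.

With $r=\min(n,h-n)$, Lemma 8 and (3.13) show that each hump $u$ satisfies

$$
u=q(r/\delta)+o(1),\qquad|u'|\le C\delta^{-1}e^{-r/2\delta}+C\delta,\qquad|u''|\le C\ \text{ for }r\ge\tfrac14.
\tag{B.1}
$$

The operator $-\partial_\xi^2+F''(q)$ on the half-line, with a Dirichlet condition, has spectrum in $[3/2,\infty)$. A partition of unity therefore shows that, if $\mathcal V=F''(q(r/\delta))+o(1)$ uniformly,

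$$
\int_0^h\big(\delta^2f'^2+\mathcal Vf^2\big)\ge c\int_0^h\big(\delta^2f'^2+f^2\big)\qquad\text{for }f\in H^1_0(0,h).
\tag{B.2}
$$

*Step 1: each hump generates an optimal stripe.* Let $E^D$ be the energy on $(0,h)$ with Dirichlet conditions in the resolvents. Over one antiperiod,

$$
\int PP^{(i)}=\max_v\int\big(2Pv-v'^2-m_i^2v^2\big).
$$

Restrict $v$ to vanish at the zeros of $P$. This shows that the energy of $P$ is at least the sum of $E^D$ over its humps. Equality requires $P^{(i)}$ to vanish at those zeros whenever $a_i>0$.

Let $\bar u$ be the average of a hump $u$ and its reflection about $h/2$. By (B.2), $E^D$ is strictly convex on the segment joining the two. So $E^D(u)\ge E^D(\bar u)$, with equality only if $u$ is symmetric.

The odd extension of $\bar u$ is $h$-antiperiodic, and $E^D(\bar u)$ is its energy per antiperiod. Since $2h<\ell$, a rotation of this extension is admissible on $\Omega$. Then (3.6) gives $E^D(\bar u)\ge e_\delta h$.

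But $P$ has mean energy exactly $e_\delta$, so all these inequalities are equalities. Thus every hump extends to an $h$-antiperiodic solution of (3.1) with mean energy $e_\delta$.

Small dilations of this solution can also be rotated into admissible functions. Their mean energy is therefore at least $e_\delta$. Differentiating with respect to the dilation gives (4.6).

*Step 2: any two humps coincide.* Let $u_1,u_2$ be humps for the same $\delta,a_i,m_i$, with widths $h_1,h_2$, and put $\mathsf d=h_2-h_1$. Let $Y(n)=n+\mathsf d\,\phi(n)$, where $\phi$ is smooth, equals $0$ for $n\le1/3$, and equals $1$ for $n\ge2/3$. Set $f=u_1-u_2\circ Y\in H^1_0(0,h_1)$. By (B.1),

$$
-\delta^2f''+\mathcal Vf=-\delta\big(Ku_1-(Ku_2)\circ Y\big)+O(\delta^2|\mathsf d|),
\tag{B.3}
$$

with $\mathcal V$ as in (B.2).

Rescale to unit width by $\hat u_l(n)=u_l(h_ln)$. Since $|Y(h_1n)-h_2n|\le C|\mathsf d|\min(n,1-n)$, the bounds (B.1) give, in $L^2$,

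$$
\|\hat u_1-\hat u_2\|\le C\big(\|f\|+\sqrt\delta\,|\mathsf d|\big).
$$

After rescaling, $K$ becomes $\sum_ia_ih^2(m_i^2h^2-\partial^2)^{-1}$, which is smooth in $h$. So the right side of (B.3) has norm at most $C\delta(\|f\|+|\mathsf d|)$. Testing with $f$ and using (B.2) yields

$$
\delta\|f'\|+\|f\|\le C\delta|\mathsf d|.
\tag{B.4}
$$

Since $\|u_l'\|\le C\delta^{-1/2}$, the left sides of (4.6) for $u_1$ and $u_2$ differ by $O(\sqrt\delta\,|\mathsf d|)$.

The right side of (4.6) is

$$
\mathcal N(h,\hat u)=\sum_ia_ih^3\big\|\partial(m_i^2h^2-\partial^2)^{-1}\hat u\big\|^2,
$$

a smooth function of $(h,\hat u)\in\mathbb R\times L^2$. We have $\hat u_l\to\operatorname{sq}$ and $\|\hat u_1-\hat u_2\|\le C\sqrt\delta\,|\mathsf d|$. Direct calculation gives

$$
\mathcal N(h,\operatorname{sq})=\sum_ia_i\,g(m_ih)/m_i^3,
$$

whose derivative in $h$ is at least $c$ near $h=1$. So the right sides of (4.6) differ by at least $c|\mathsf d|$.

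For small $\delta$ this forces $\mathsf d=0$, and then $f=0$ by (B.4). Thus all humps agree, and every far field is a rotated translate of their common antiperiodic extension $u_s$. It has $|N|$ humps in each antiperiod, so its inclination satisfies $\cos\alpha=2Nh/\ell$. ∎
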